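\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Determination of convection terms by an energy estimate]
{Determination of non-smooth convection terms in diffusion equations by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of recovering the time-dependent coefficients of the equation
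$\pd_tu-\Delta u+A\cdot\nabla u+(\nabla\cdot B)u+qu=0$, posed on a Lipschitz cylinder,
from its lateral Dirichlet-to-Neumann map. A theorem of Caro and Kian states that, for
bounded $A,B$ and suitably integrable $q$, this map determines $dA$ and, under further
assumptions, the whole equation up to a gauge transformation. We give a short proof of
this theorem, based on the usual energy inequality for the Dirichlet problem. It needs
no Carleman estimate in Sobolev spaces of negative order, no pseudodifferential
calculus, no Hahn--Banach argument and no solution of the adjoint equation. The same
proof lowers the integrability exponent of $q$ from $2n/3$ to any $p>n/2$, and it
removes the hypothesis on the normal traces of the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Let $T>0$ and let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain with
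connected complement. Write $Q=\Omega\times(0,T)$ and $\Sigma=\pd\Omega\times(0,T)$.
We are interested in the initial boundary value problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\pd_tu-\Delta u+A\cdot\nabla u+(\nabla\cdot B)u+qu=0,\quad&\text{in }Q,\\
u(\cdot,0)=0,&\text{in }\Omega,\\
u=g,&\text{on }\Sigma,
\end{array}\right.
\end{equation}
where $\nabla$ and $\Delta$ act on $x$. We call the triple $c=(A,B,q)$
\emph{admissible} if
\[
A,B\in L^\infty(Q;\R^n),\qquad q\in L^\infty(0,T;L^p(\Omega))\ \text{ for some }p>n/2.
\]
Scalar functions, including $q$, may be complex valued, and all pairings are bilinear.
Set
\begin{gather*}
V=L^2(0,T;H^1(\Omega)),\qquad V_0=L^2(0,T;H^1_0(\Omega)),\qquad
V_0'=L^2(0,T;H^{-1}(\Omega)),\\
\cU=\{u\in V:\ \pd_tu\in V_0',\ u(\cdot,0)=0\},\qquad
\cW=\{w\in H^1(Q):\ w(\cdot,T)=0\},
\end{gather*}
and define on $V\times V$ and $V\times\cW$, respectively, the forms
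\begin{gather*}
E_c(u,w)=\int_Q\big[\nabla u\cdot\nabla w+(A\cdot\nabla u)w-B\cdot\nabla(uw)+quw\big]\,dxdt,\\
\cB_c(u,w)=E_c(u,w)-\int_Qu\,\pd_tw\,dxdt.
\end{gather*}
A \emph{solution for $c$} is a function $u\in V$ such that $\cB_c(u,w)=0$ for all
$w\in\cW\cap V_0$. This is the weak form of the first two lines of \eqref{ibvp}. As
recalled in Section 2, each $g=G_{|\Sigma}$ with $G\in\cU$ is the trace of exactly one
solution $u$. The Dirichlet-to-Neumann (DN) map is then defined by
\[
\langle\Lambda_cg,w_{|\Sigma}\rangle=\cB_c(u,w),\qquad w\in\cW.
\]
This is the map considered in \cite{CK}. In a smooth setting it equals
$\pd_\nu u-(B\cdot\nu)u$, with $\nu$ the outward unit normal. The inverse problem asks
what $\Lambda_c$ reveals about $c$.

\subsection{Motivations}
In models of heat or mass transport, $A$ is the velocity of the ambient flow, and
$\Lambda_c$ records the boundary flux produced by a prescribed temperature or
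concentration. Coefficients depending on time also arise whenever a quasi-linear
diffusion equation is linearized. For this reason the linear problem is the main step
in the recovery of nonlinear terms in \cite{CK}; see also \cite{FKU}.

\subsection{Obstruction to uniqueness}
For a real function $\psi$ on $Q$, put
\begin{equation}\label{gauge}
c^\psi=\big(A+2\nabla\psi,\ B+\nabla\psi,\ q-\pd_t\psi-|\nabla\psi|^2-A\cdot\nabla\psi\big).
\end{equation}
Multiplication by $e^\psi$ turns solutions for $c$ into solutions for $c^\psi$, and
$\Lambda_{c^\psi}=\Lambda_c$ when $\psi$ vanishes on $\Sigma$ (see Lemma \ref{lgauge}).
Hence $A$ itself cannot be recovered. The transformation \eqref{gauge} does preserve
the $2$-form
\[
dA=\sum_{k<l}(\pd_{x_k}A^l-\pd_{x_l}A^k)\,dx_k\wedge dx_l,\qquad A=(A^1,\dots,A^n).
\]

\subsection{State of the art}
The exponential solutions of Sylvester and Uhlmann \cite{SU} were adapted to parabolic
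equations by Isakov \cite{I}. Choulli and Kian \cite{ChK} recovered a bounded
time-dependent potential from lateral data, using geometric optics (GO) solutions
produced by a Carleman estimate. Caro and Kian \cite{CK} treated bounded convection
terms and unbounded potentials, along the lines of the elliptic result of Krupchyk and
Uhlmann \cite{KU}. Later works deal with partial data, stability and manifolds; see for
instance \cite{LP,MPV,SaV,SeV}.

The work closest in method to ours is that of Feizmohammadi \cite{F}. He observed, for
smooth coefficients, that the estimate needed to construct GO solutions of a heat
equation is an energy estimate. This idea was used in \cite{KLL}. Buisson \cite{Bu}
extended it to convection-diffusion equations in order to solve a partial data problem.
There $\Omega$ is $C^2$, the potentials are bounded, and the convection terms are $C^2$
in $x$, $C^1$ in $t$ and equal on $\Sigma$. A related weighted estimate in the whole
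space is proved by Alberola, Aroua and Caro \cite{AAC}. At the level of regularity of
\cite{CK}, we know of no proof other than the original one.

\subsection{Main result}
Let $p_1=n$ if $n\geq3$, and let $p_1>2$ be arbitrary if $n=2$.

\begin{Thm}\label{main}
Let $c_j=(A_j,B_j,q_j)$, $j=1,2$, be admissible and suppose that
$\Lambda_{c_1}=\Lambda_{c_2}$. Then $dA_1=dA_2$. If moreover
\begin{equation}\label{extra}
A_1-A_2\in W^{1,\infty}(0,T;L^{p_1}(\Omega))^n,\qquad
\nabla\cdot(A_1-A_2),\ \nabla\cdot(B_1-B_2),\ q_1-q_2\in L^\infty(Q),
\end{equation}
then there is $\phi\in W^{1,\infty}(Q)$ such that
\begin{equation}\label{concl}
\left\{\begin{array}{ll}
A_2=A_1+2\nabla\phi,&\text{in }Q,\\
\nabla\cdot B_2+q_2=\nabla\cdot(B_1+\nabla\phi)+q_1-\pd_t\phi-|\nabla\phi|^2-A_1\cdot\nabla\phi,\quad&\text{in }Q,\\
\phi=0,&\text{on }\Sigma.
\end{array}\right.
\end{equation}
\end{Thm}

This contains the main theorem of Caro and Kian, \cite[Theorem 1.1]{CK}. There $q_j$
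lies in $L^\infty(0,T;L^p(\Omega))$ with $p>2n/3$, or in $C([0,T];L^{2n/3}(\Omega))$.
For \eqref{concl} they also assume a relation between the normal traces of $A_1-A_2$
and $B_1-B_2$. We do not revisit the applications which they draw from that theorem.

\subsection{Comments about the proof}
The proof in \cite{CK} starts from a Carleman estimate with a convexified weight and
shifts it to a Sobolev space of negative order by pseudodifferential calculus. The
Hahn--Banach theorem then gives GO solutions of the equation and of its adjoint, with
amplitudes mollified at a rate tied to the large parameter $\rho$. These solutions are
inserted in an integral identity. We replace these steps by three observations.

\emph{(i)} After conjugation by $\exp((\rho^2+\lambda\rho)t+\rho\,x\cdot\omega)$, where
$\lambda>\norm{A}_{L^\infty}$ and $|\omega|=1$, the form $E_c$ becomes $E_c+\rho S$,
and $S$ has positive real part. Thus the inequalities which make \eqref{ibvp} well
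posed already control the GO solutions, which are ordinary solutions of \eqref{ibvp}.
The idea of using an energy estimate comes from \cite{F}, and the term $\lambda\rho t$
plays the part of the exponential weight in \cite{AAC}. Since we work with forms, the
roughness of $B$, $q$ and $\pd\Omega$ requires no further argument.

\emph{(ii)} The amplitude need not solve the transport equation. For any fixed smooth
amplitude, the remainder is bounded as $\rho\to+\infty$ by the error in that equation.
So we let $\rho\to+\infty$ first and choose the amplitude afterwards. No rate of
approximation is involved.

\emph{(iii)} It is enough to test the DN map against an explicit smooth function. The
adjoint problem and the integral identity are replaced by the inequalities
\eqref{key1} and \eqref{key2}.

The exponential form of the amplitudes, their regularization, the passage from
\eqref{nonlin} to the ray transform, and the reduction by a gauge transformation follow
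\cite{CK}. We prove these steps again.

One point deserves mention. In \cite[Section 5.2]{CK}, the boundedness of $\pd_t\phi$
is derived from the embedding $W^{1,p_1}\subset L^\infty$, which fails for $p_1=n$. We
work with $\pd_t\phi\in L^\infty(0,T;L^{p_1}(\Omega))$ and obtain its boundedness at
the very end. This is the only reason for Proposition \ref{ptrunc}, whose proof is
Stampacchia's truncation method \cite{St}, applied to the modulus as in Kato's
inequality \cite{Ka}.

\subsection{Outline}
Section 2 recalls the well-posedness of \eqref{ibvp} and checks the gauge invariance.
Section 3 contains the energy estimate, and Section 4 the GO solutions. Theorem
\ref{main} is proved in Section 5.

\section{Preliminary results}

We write $\norm{\cdot}$ and $\norm{\cdot}_\infty$ for the norms of $L^2(Q)$ and
$L^\infty(Q)$, we set $\norm{h}_V^2=\norm{h}^2+\norm{\nabla h}^2$, and we omit $dxdt$
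in integrals over $Q$. The H\"older and Sobolev inequalities give
\begin{equation}\label{mult}
\norm{fh}\leq C\norm{f}_{L^\infty(0,T;L^{p_1}(\Omega))}\norm{h}_V,\qquad h\in V.
\end{equation}

Let $c$ be admissible and let $p'$ be the exponent conjugate to $p$. Since $p>n/2$, the
embedding $H^1(\Omega)\subset L^{2p'}(\Omega)$ is compact. Hence, for every
$\epsilon>0$,
\[
\norm{f}^2_{L^{2p'}(\Omega)}\leq\epsilon\norm{f}_{H^1(\Omega)}^2+C_\epsilon\norm{f}^2_{L^2(\Omega)},
\qquad f\in H^1(\Omega).
\]
We use this and H\"older's inequality for the term containing $q$, and Young's
inequality for those containing $A$ and $B$. We obtain $K=K(c)>0$ such that
\begin{equation}\label{garding}
|E_c(u,h)|\leq K\norm{u}_V\norm{h}_V,\qquad
\re E_c(h,\bar h)\geq\tfrac12\norm{h}_V^2-K\norm{h}^2,\qquad u,h\in V.
\end{equation}
The same bounds hold for the integrals over $\Omega$ at almost every fixed time.

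Under these bounds, Lions' theorem \cite[Chapter 3, Theorem 4.1]{LM} states that for
each $f\in V_0'$ there is a unique $z\in\cU\cap V_0$ with
$\langle\pd_tz,h\rangle+E_c(z,h)=\langle f,h\rangle$ for all $h\in V_0$. We also use
the accompanying energy identity
\begin{equation}\label{time}
2\re\langle\pd_tz,\bar z\rangle=\norm{z(\cdot,T)}_{L^2(\Omega)}^2,\qquad z\in\cU\cap V_0.
\end{equation}
These are the only facts on parabolic equations that we quote. By integration by parts
in $t$, a function $u\in V$ is a solution for $c$ if and only if
\begin{equation}\label{weak}
u\in\cU\qquad\text{and}\qquad\langle\pd_tu,h\rangle+E_c(u,h)=0,\quad h\in V_0.
\end{equation}
Applying Lions' theorem to $z=u-G$, we see that for each $G\in\cU$ there is exactly one
solution in $G+V_0$.

The next lemma serves both for the gauge invariance and for the conjugation by the phase.

\begin{lem}\label{lgauge}
Let $c$ be admissible and let $\psi\in L^\infty(0,T;W^{1,\infty}(\Omega))$ be real
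valued, with $\pd_t\psi\in L^\infty(0,T;L^{p_1}(\Omega))$. Then $c^\psi$ is admissible
and
\begin{equation}\label{conj}
\cB_c(e^{-\psi}v,e^{\psi}w)=\cB_{c^\psi}(v,w),\qquad v\in V,\ w\in\cW.
\end{equation}
Moreover, $u$ is a solution for $c$ if and only if $e^\psi u$ is a solution for
$c^\psi$. If $\psi_{|\Sigma}=0$, then $\Lambda_{c^\psi}=\Lambda_c$.
\end{lem}

\begin{proof}
The triple $c^\psi$ is admissible because $p_1>n/2$. Multiplication by $e^{\pm\psi}$
preserves $V$ and $V_0$, and by \eqref{mult} it preserves $\cW$. Identity \eqref{conj}
follows from the Leibniz rule and
\[
(\nabla v-v\nabla\psi)\cdot(\nabla w+w\nabla\psi)
=\nabla v\cdot\nabla w+2(\nabla\psi\cdot\nabla v)w-\nabla\psi\cdot\nabla(vw)-|\nabla\psi|^2vw.
\]
The statement on solutions follows from \eqref{conj}. So does the last statement, since
multiplication by $e^{\pm\psi}$ does not change traces on $\Sigma$ when
$\psi_{|\Sigma}=0$.
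\end{proof}

\section{Energy estimate}

Fix an admissible triple $c$, a unit vector $\omega\in\R^n$ and
$\lambda\geq1+\norm{A}_\infty$. For $\rho>0$ we consider the phase
\[
\Phi(x,t)=(\rho^2+\lambda\rho)t+\rho\,x\cdot\omega.
\]
By \eqref{gauge},
$c^{-\Phi}=(A-2\rho\omega,\,B-\rho\omega,\,q+\rho(\lambda+A\cdot\omega))$. Therefore
\begin{equation}\label{defS}
E_{c^{-\Phi}}=E_c+\rho S,\qquad
S(v,w)=\int_Q\big[v\,\omega\cdot\nabla w-w\,\omega\cdot\nabla v+(\lambda+A\cdot\omega)vw\big].
\end{equation}
In terms of the transport operators
\[
X=-2\omega\cdot\nabla+\lambda+A\cdot\omega,\qquad
X'=2\omega\cdot\nabla+\lambda+A\cdot\omega,
\]
an integration by parts gives, for $v,w\in V$,
\begin{equation}\label{SX}
S(v,w)=\int_Q(Xv)w=\int_Qv\,X'w\qquad\text{if }v\in V_0\text{ or }w\in V_0.
\end{equation}
Note that $S$, $X$ and $X'$ do not depend on $B$, $q$ or $\rho$. The conjugated
equation corresponds to the form
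\[
P_c(v,h)=\langle\pd_tv,h\rangle+E_c(v,h)+\rho S(v,h),\qquad v\in\cU,\ h\in V_0.
\]

\begin{prop}\label{penergy}
For $\rho\geq2K$ and $z\in\cU\cap V_0$, we have
\begin{equation}\label{energy}
\norm{z}_V^2+\rho\norm{z}^2\leq2\re P_c(z,\bar z).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{defS}, $\re S(z,\bar z)=\int_Q(\lambda+A\cdot\omega)|z|^2\geq\norm{z}^2$.
Together with \eqref{garding} and \eqref{time}, this yields
$\re P_c(z,\bar z)\geq\frac12\norm{z}_V^2+(\rho-K)\norm{z}^2$.
\end{proof}

\section{GO solutions}

From now on $a$ and $b$ denote functions, independent of $\rho$, such that
\begin{equation}\label{ab}
a,b\in C^\infty(\overline Q),\qquad a(\cdot,0)=0,\qquad b(\cdot,T)=0.
\end{equation}
Our GO solution is the solution $u$ of \eqref{ibvp} with $g=(e^\Phi a)_{|\Sigma}$. We
write it as
\begin{equation}\label{GO}
u=e^\Phi v,\qquad v=a+r,
\end{equation}
leaving the dependence of $v$ and $r$ on $\rho$ implicit. Lemma \ref{lgauge} with
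$\psi=-\Phi$, combined with \eqref{weak} and \eqref{defS}, shows that
\begin{gather}
r\in\cU\cap V_0,\qquad P_c(v,h)=0\quad\text{for all }h\in V_0,\label{eqv}\\
\big\langle\Lambda_c(e^\Phi a)_{|\Sigma},(e^{-\Phi}b)_{|\Sigma}\big\rangle
=\cB_c(v,b)+\rho S(v,b).\label{DN}
\end{gather}

\subsection{Principal part}
For a function $f$ on $Q$, extended by zero, set
\[
J_\omega f(x,t)=\frac12\int_0^{+\infty}f(x+s\omega,t)\,ds,
\qquad\text{so that}\qquad2\omega\cdot\nabla J_\omega f=-f.
\]
When $x\in\Omega$, only $s\leq\operatorname{diam}\Omega$ contributes. By Minkowski's
inequality, $J_\omega$ therefore acts at each fixed time as a bounded operator on every
Lebesgue space over $\Omega$. We also set
\[
\chi_{\xi,\tau}(x,t)=t(T-t)e^{-i(x\cdot\xi+t\tau)},\qquad(\xi,\tau)\in\R^n\times\R.
\]

\begin{lem}\label{lamp}
For $j=1,2$, let $X_j,X_j'$ be the transport operators of $A_j\in L^\infty(Q;\R^n)$,
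with the same $\omega$ and $\lambda$. Let $\xi\in\omega^\perp$ and $\tau\in\R$. Then
there are sequences $a_\ell,b_\ell$ satisfying \eqref{ab} such that $a_\ell$, $b_\ell$,
$X_2a_\ell$, $X_1'b_\ell$ are bounded in $L^\infty(Q)$ and, in $L^2(Q)$,
\[
X_1a_\ell\to0,\qquad X_2'b_\ell\to0,\qquad
a_\ell b_\ell\to\chi_{\xi,\tau}\,e^{-J_\omega((A_1-A_2)\cdot\omega)}.
\]
If $A_1=A_2$, we can arrange that $a_\ell b_\ell=\chi_{\xi,\tau}$ for all $\ell$.
\end{lem}

\begin{proof}
Choose real, uniformly bounded $\alpha_{j,\ell}\in C_0^\infty(Q)$ converging to
$A_j\cdot\omega$ in $L^2(Q)$, with $\alpha_{1,\ell}=\alpha_{2,\ell}$ if $A_1=A_2$. Put
\[
\theta_{j,\ell}=\tfrac\lambda2\,x\cdot\omega-J_\omega\alpha_{j,\ell},\qquad
a_\ell=t\,e^{\theta_{1,\ell}},\qquad
b_\ell=(T-t)e^{-i(x\cdot\xi+t\tau)}e^{-\theta_{2,\ell}}.
\]
The $\theta_{j,\ell}$ are smooth and uniformly bounded on $Q$, and
$2\omega\cdot\nabla\theta_{j,\ell}=\lambda+\alpha_{j,\ell}$. Since $\omega\cdot\xi=0$,
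we get
\[
X_ja_\ell=(A_j\cdot\omega-\alpha_{1,\ell})a_\ell,\qquad
X_j'b_\ell=(A_j\cdot\omega-\alpha_{2,\ell})b_\ell,\qquad
a_\ell b_\ell=\chi_{\xi,\tau}\,e^{-J_\omega(\alpha_{1,\ell}-\alpha_{2,\ell})}.
\]
All the claims follow from these formulas.
\end{proof}

\subsection{Remainder term}
We return to \eqref{GO}, with an arbitrary $a$ as in \eqref{ab}.

\begin{prop}\label{prem}
As $\rho\to+\infty$, we have $\norm{r}_V=O(\rho^{1/2})$ and
$\limsup\norm{r}\leq2\norm{Xa}$.
\end{prop}

\begin{proof}
By \eqref{eqv}, $P_c(r,\bar r)=-P_c(a,\bar r)$. Set
$C_a=\norm{\pd_ta}+K\norm{a}_V$. Then \eqref{energy} and \eqref{SX} give
\[
\norm{r}_V^2+\rho\norm{r}^2\leq2C_a\norm{r}_V+2\rho\norm{Xa}\norm{r}.
\]
Hence $(\norm{r}_V^2+\rho\norm{r}^2)^{1/2}\leq2C_a+2\rho^{1/2}\norm{Xa}$.
\end{proof}

The next bound is used only for the zero order coefficients.

\begin{prop}\label{ptrunc}
Let $\mu\in L^\infty(0,T;L^{p_1}(\Omega))$. Then $\norm{\mu v}\leq C\norm{a}_\infty$
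for $\rho\geq2K$, with $C$ independent of $a$ and $\rho$.
\end{prop}

\begin{proof}
We may assume that $\kappa=\norm{a}_\infty>0$. Let $m=(|v|-\kappa)_+$. Since
$|v|\leq\kappa+m$, it suffices by \eqref{mult} to prove that $\norm{m}_V\leq C\kappa$.

Let $h=(1-\kappa/|v|)_+v$. Both $m$ and $h$ are Lipschitz functions of $v$ which vanish
where $|v|\leq\kappa$. As $v=a$ on $\Sigma$, they belong to $V_0$. Where $|v|>\kappa$
we have $v=(m+\kappa)\sigma$ and $h=m\sigma$, with $|\sigma|=1$ and thus
$\re(\bar\sigma\nabla\sigma)=0$. Consequently, almost everywhere in $Q$,
\[
v\bar h=(m+\kappa)m,\qquad\re(\bar h\nabla v)=m\nabla m,\qquad
\re(\nabla v\cdot\nabla\bar h)\geq|\nabla m|^2.
\]
Using also \eqref{SX} and $\int_Qm\,\omega\cdot\nabla m=0$, we deduce that
\[
\re E_c(v,\bar h)\geq\re E_c(m+\kappa,m),\qquad
\re S(v,\bar h)=\int_Q(\lambda+A\cdot\omega)(m+\kappa)m\geq\norm{m}^2.
\]

We also have $\re\langle\pd_tv,\bar h\rangle\geq0$. Indeed, extend $v$ and $m$ by zero
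to $t<0$. Since $h$ is the gradient at $v$ of the convex function
$\zeta\mapsto\frac12(|\zeta|-\kappa)_+^2$ on $\mathbb C=\R^2$, we have for $\delta>0$
\[
\re\big[(v(x,t)-v(x,t-\delta))\,\bar h(x,t)\big]\geq\tfrac12m(x,t)^2-\tfrac12m(x,t-\delta)^2.
\]
The right hand side has a non-negative integral over $Q$. We divide by $\delta$ and let
$\delta\to0$. The difference quotients converge to $\pd_tv$ in $V_0'$ because
$v\in\cU$, and the claim follows.

Now \eqref{eqv} and \eqref{garding} yield
\[
0=\re P_c(v,\bar h)\geq\re E_c(m,m)+\rho\norm{m}^2-|E_c(\kappa,m)|
\geq\tfrac12\norm{m}_V^2-K\kappa|Q|^{1/2}\norm{m}_V.
\]
Thus $\norm{m}_V\leq2K|Q|^{1/2}\kappa$.
\end{proof}

\section{Recovery from the DN map}

We now prove Theorem \ref{main}. Assume that $\Lambda_{c_1}=\Lambda_{c_2}$ and take
$\lambda=1+\max_j\norm{A_j}_\infty$. An index $j$ on $E,\cB,P,S,X,X',v,r$ refers to the
triple $c_j$. The phase $\Phi$ and the amplitude $a$ are the same for all $j$. In this
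section $A$ stands for $A_1-A_2$, extended by zero to $\R^n\times\R$.

\subsection{Recovery of the first order coefficient}
Fix a unit vector $\omega$ and let $a,b$ satisfy \eqref{ab}. Proposition \ref{prem}
gives $\cB_j(v_j,b)=O(\rho^{1/2})$. Hence, by \eqref{DN} and \eqref{SX},
\[
\rho^{-1}\big\langle\Lambda_{c_j}(e^\Phi a)_{|\Sigma},(e^{-\Phi}b)_{|\Sigma}\big\rangle
=S_j(a,b)+\int_Qr_j\,X_j'b+O(\rho^{-1/2}).
\]
The left hand side does not depend on $j$, and
$S_1(a,b)-S_2(a,b)=\int_Q(A\cdot\omega)ab$. We subtract, let $\rho\to+\infty$ and use
Proposition \ref{prem} again, to get
\begin{equation}\label{key1}
\Big|\int_Q(A\cdot\omega)\,ab\Big|\leq2\norm{X_1a}\norm{X_1'b}+2\norm{X_2a}\norm{X_2'b}.
\end{equation}
Along the sequences of Lemma \ref{lamp}, both products on the right tend to zero.
Therefore
\begin{equation}\label{nonlin}
\int_Q(A\cdot\omega)\,e^{-J_\omega(A\cdot\omega)}\chi_{\xi,\tau}=0,
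\qquad\xi\in\omega^\perp,\ \tau\in\R.
\end{equation}

Write $x=y+s\omega$ with $y\in\omega^\perp$, and let
$I(y,t)=\int_\R A(y+s\omega,t)\cdot\omega\,ds$. For almost every $(y,t)$, the function
$2e^{-J_\omega(A\cdot\omega)}$ is Lipschitz in $s$, with derivative
$(A\cdot\omega)e^{-J_\omega(A\cdot\omega)}$. It equals $2$ for large $s$ and
$2e^{-I/2}$ for large $-s$. Integrating first in $s$, we turn \eqref{nonlin} into
\[
\int_0^T\!\!\int_{\omega^\perp}t(T-t)\big(1-e^{-I(y,t)/2}\big)e^{-i(y\cdot\xi+t\tau)}\,dydt=0,
\qquad\xi\in\omega^\perp,\ \tau\in\R.
\]
The Fourier transform is injective and $I$ is real, so $I=0$ almost everywhere. By
Fubini's theorem, the space-time Fourier transform of $A$ then satisfies
$\omega\cdot\widehat A(\xi,\tau)=0$ for $\xi\in\omega^\perp$. Since $\omega$ is
arbitrary, we may take it proportional to $\xi_ke_l-\xi_le_k$ whenever this vector is
not zero. We find $\xi_k\widehat A^l=\xi_l\widehat A^k$ for all $k,l$, that is,
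\begin{equation}\label{closed}
dA=0\quad\text{in }\R^n\times\R.
\end{equation}
This proves the first assertion of Theorem \ref{main}.

\subsection{Recovery of the zero order coefficients}
Assume in addition \eqref{extra}. On $\R^n\times(0,T)$, consider the bounded function
$\phi=J_{e_1}(A\cdot e_1)$. By \eqref{closed},
\[
\pd_{x_1}(2\pd_{x_k}\phi+A^k)=-\pd_{x_k}A^1+\pd_{x_1}A^k=0,\qquad k=1,\dots,n,
\]
and $2\pd_{x_k}\phi+A^k$ vanishes for large $x_1$. Hence $2\nabla\phi=-A$. For almost
every $t$, the function $\phi(\cdot,t)$ is therefore Lipschitz on $\R^n$. Since
$\pd\Omega$ is Lipschitz, it is also locally constant on $\R^n\setminus\Omega$. This
set is connected and $\phi=0$ for large $x_1$, so $\phi_{|\Sigma}=0$. This gives the
first and last lines of \eqref{concl}.

By \eqref{extra}, we have
$\pd_t\phi=J_{e_1}(\pd_tA\cdot e_1)\in L^\infty(0,T;L^{p_1}(\Omega))$. Lemma
\ref{lgauge} shows that $c_3=c_1^\phi$ is admissible and that
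$\Lambda_{c_3}=\Lambda_{c_2}$. We have $c_3=(A_2,B_2+\beta,q_2+\gamma)$, where
\[
\beta=B_1-B_2+\nabla\phi,\qquad
\gamma=q_1-q_2-\pd_t\phi-|\nabla\phi|^2-A_1\cdot\nabla\phi.
\]
Again by \eqref{extra}, the divergence of $\beta$ in $Q$ is bounded, so that
\[
\mu=\nabla\cdot\beta+\gamma\in L^\infty(0,T;L^{p_1}(\Omega)).
\]
The second line of \eqref{concl} says that $\mu=0$. To prove it, set
$D(f)=\int_Q(\gamma f-\beta\cdot\nabla f)$. For $v,w\in V$ we have
\begin{equation}\label{D}
E_3(v,w)-E_2(v,w)=D(vw),\qquad\text{and}\qquad
D(vw)=\int_Q\mu vw\quad\text{if }v\in V_0\text{ or }w\in V_0.
\end{equation}

Fix $\omega$ and let $a,b$ satisfy \eqref{ab}. The triples $c_2$ and $c_3$ have the
same convection term, so $S_3=S_2$ and $X_3=X_2$. By \eqref{eqv} and \eqref{D}, the
difference $z=v_2-v_3\in\cU\cap V_0$ satisfies
\[
P_2(z,\bar z)=P_3(v_3,\bar z)-P_2(v_3,\bar z)=\int_Q\mu v_3\bar z.
\]
For large $\rho$, Propositions \ref{penergy} and \ref{ptrunc} give
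$\norm{z}_V^2+\rho\norm{z}^2\leq C\norm{a}_\infty\norm{z}$, with $C$ independent of $a$
and $\rho$. Thus
\begin{equation}\label{z}
\rho\norm{z}\leq C\norm{a}_\infty,\qquad\norm{z}_V=O(\rho^{-1/2}).
\end{equation}
On the other hand, \eqref{DN} and $\Lambda_{c_3}=\Lambda_{c_2}$ imply
\[
\cB_3(v_3,b)+\rho S_2(v_3,b)=\cB_2(v_2,b)+\rho S_2(v_2,b).
\]
In view of \eqref{D} and \eqref{SX}, this reads
\[
D(ab)+\int_Q\mu r_3b=\cB_2(z,b)+\rho\int_Qz\,X_2'b.
\]
Letting $\rho\to+\infty$ and using \eqref{z} and Proposition \ref{prem}, we obtain
\begin{equation}\label{key2}
|D(ab)|\leq2\norm{\mu}\,\norm{b}_\infty\norm{X_2a}+C\norm{a}_\infty\norm{X_2'b}.
\end{equation}

Let $(\xi,\tau)\in\R^n\times\R$. Since $n\geq2$, we can choose $\omega$ orthogonal to
$\xi$. We insert in \eqref{key2} the sequences which Lemma \ref{lamp} provides for the
pair $(A_2,A_2)$. The left hand side equals $|D(\chi_{\xi,\tau})|$ and the right hand
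side tends to zero. So $D(\chi_{\xi,\tau})=0$ for all $(\xi,\tau)$.

Now $D$ is a compactly supported distribution on $\R^n\times\R$, and we have shown that
the Fourier transform of $t(T-t)D$ vanishes. Hence $D=0$ in $\R^n\times(0,T)$. The
restriction of $D$ to $Q$ is $\mu$, so $\mu=0$. Finally, this identity gives
\[
\pd_t\phi=\nabla\cdot\beta+q_1-q_2-|\nabla\phi|^2-A_1\cdot\nabla\phi\in L^\infty(Q).
\]
Thus $\phi\in W^{1,\infty}(Q)$, and Theorem \ref{main} is proved.\qed

\begin{rem}
Since $D=0$ in $\R^n\times(0,T)$ and $\mu=0$, we have
$\int_Q(\beta\cdot\nabla f+f\,\nabla\cdot\beta)=0$ for all
$f\in C_0^\infty(\R^n\times(0,T))$. In other words,
$2(B_1-B_2)\cdot\nu=(A_1-A_2)\cdot\nu$ on $\Sigma$. The relation between normal traces
which is used in \cite[Section 5.2]{CK} is therefore a consequence of the other
hypotheses.
\end{rem}

\end{document}
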